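\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\sj}{\mathsf j}
\newcommand{\sv}{\mathsf v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The two-electron Dirac--Coulomb operator]{On the virial theorem for the two-electron Dirac--Coulomb operator, and the absence of bound states of helium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac--Coulomb operator, continuum dissolution, virial theorem, embedded eigenvalues}

\begin{abstract}
Brown and Ravenhall argued in 1951 that the Dirac--Coulomb operator of a two-electron atom has no bound states. We prove this at the physical value of the fine structure constant, for helium and for all two-electron ions with $Z\le38$: there is no eigenvalue at or above the ground state energy of two non-interacting electrons, except possibly at the ionization thresholds themselves. No expansion in $\alpha$ or in $1/Z$ is used. The obstruction is found at spatial infinity, where it can be computed exactly.
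\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian which Dirac's theory suggests for an atom with two electrons is the formal operator
\begin{equation}\label{H}
H=h_1+h_2+W,\qquad h=D(p)-\frac{\nu}{|x|},\qquad W=\frac{\gamma}{|x_1-x_2|},
\end{equation}
in $L^2(\R^6;\C^4\otimes\C^4)$. The units are $\hbar=m=c=1$, and we use the following notation and facts (see \cite{Th}).
\begin{itemize}
\item $D(\xi)=\ba\cdot\xi+\beta$, with the standard Dirac matrices, and $p=-i\nabla$. A subscript $1$ or $2$ names the electron, $h$ without a subscript acts on the first, and $r=|x_1|$, $t=|x_2|$.
\item Physically $\gamma=\alpha\approx1/137$ and $\nu=\alpha Z$. We regard $\gamma$ and $\nu$ as independent, subject to
\begin{equation}\label{par}
0<\gamma\le1/100,\qquad 0<\nu<1/2 .
\end{equation}
\item By Hardy's inequality $\|u/|x|\|\le2\|pu\|$, the operator $h$ is self-adjoint on $H^1(\R^3;\C^4)$. Its spectrum consists of $\R\setminus(-1,1)$ and eigenvalues $\sqrt{1-\nu^2}=E_1<E_2<\dots\to1$. The numbers $1+E_n$ are the \emph{ionization thresholds}.
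\item Writing a spinor as $r^{-1}(f,-i\boldsymbol\sigma\cdot\hat x\,g)$ turns $h$ into
\[
\sj\,\partial_r+\sigma_1K/r+\sigma_3-\nu/r,\qquad \sj=-i\sigma_2,\quad K=-1-\boldsymbol\sigma\cdot(x\times p),
\]
on $L^2(\R_+;\C^2)\otimes L^2(S^2;\C^2)$, and does not alter scalar multiplication operators. The eigenspace $\mathcal K_k$ of $K$, $k\in\mathbb Z\setminus\{0\}$, has angular momentum $|k|-\frac12$. The radial operator on it is $h_k$, and $s_k=\sqrt{k^2-\nu^2}$. Each $E_n$ occurs for only one value of $|k|$, with eigenfunctions $r^{s_k}e^{-ar}P(r)$, where $a=\sqrt{1-E_n^2}$ and $P$ is a polynomial.
\end{itemize}

Put $T_0(\xi)=\ba_1\cdot\xi_1+\ba_2\cdot\xi_2$ and
\[
T=T_0(p)+V,\qquad V=-\nu/r-\nu/t+W,
\]
so that $H=T+\beta_1+\beta_2$. Consider the $u\in L^2$ with $Tu\in L^2$ and with finite potential energy, that is $\int(r^{-1}+t^{-1}+W)|u|^2<\infty$. On these $T$ is symmetric, as one sees by mollifying, since the three weights belong to the Muckenhoupt class $A_2$. Let $\mathcal D$ be the domain of the closure. It is invariant under dilations, rotations, exchange of the electrons and multiplication by bounded Lipschitz functions. By an \emph{eigenfunction} we mean a non-zero $\psi\in\mathcal D$ with $H\psi=E\psi$. This includes the eigenfunctions of the closure of $H|_{C_0^\infty}$, and those of finite potential energy of any self-adjoint extension. No symmetry under exchange is assumed.

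When $\gamma=0$ there are eigenvalues $E_n+E_{n'}$. They are embedded in the continuum formed by one electron of positive and one of negative energy. Brown and Ravenhall \cite{BR} argued that the repulsion dissolves all of them, and for this reason introduced the projected operator which bears their name; see also \cite{Su}. Much is known about that operator \cite{EPS}. In particular Balinsky and Evans \cite{BE} proved a virial theorem for its one-electron version, and deduced that it has no embedded eigenvalues when $\alpha Z\le3/4$. The assertion about \eqref{H} which started the subject is among the open problems listed by Derezi\'nski \cite{De}. It is supported by computations with complex scaling \cite{PBK}. A theorem on the absence of eigenvalues is stated by \=Okaji, Kalf and Yamada \cite{OKY}, but Deckert and Oelker \cite{DO} found a gap in the proof of essential self-adjointness by which the operator is defined there. We make no use of \cite{OKY}. The criterion of finite potential energy is taken from \cite{DO}.

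We shall prove in Theorem~\ref{main} that, under \eqref{par}, $H$ \emph{has no eigenvalues in}
\[
[1.92,\infty)\setminus\{1+E_n:n\ge1\}.
\]
For the physical $\alpha$ and $Z\le38$ we have $2E_1>1.92$, so this range contains all the energies at which the levels of the atom are observed, the thresholds apart. The thresholds and the interval $(-2,1.92)$ are not covered, and we prove nothing about self-adjointness. The numerical constants come from one estimate, Lemma~\ref{pair}.

The proof follows an eigenfunction to infinity. Section 2 strengthens the scaling argument of Weidmann \cite{We} and \cite[Lemma 2.1]{BE}, and combines it with an estimate of Mourre's type \cite{Mo} to show that $\psi$ is dilation analytic in the sense of \cite{BC}. One expects that far out $\psi$ describes an ion in a state $E_n$ and an outer electron of energy $\varrho=E-E_n$. The outer electron can then fall to the energy $-\varrho$ and ionize the inner one. This process is small in powers of $1/t$ whatever the coupling, and in Section 3 we show that its amplitude is not zero. Using weights in the manner of Froese and Herbst \cite{FH}, we deduce in Section 4 that no ionic state can occur, so that $\psi$ decays at least at the rate of total break-up. In Section 5 the attraction of the nucleus is shown to force still faster decay. The convexity argument there has its origins in \cite{Ka} and, for Gaussian weights, in \cite{EKPV}. In Section 6 Holmgren's theorem gives $\psi=0$.

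\section{The virial theorem}

Let $A=\frac12(x\cdot p+p\cdot x)$, and for $z>0$ let $\psi_z=z^3\psi(z\,\cdot)=e^{iA\log z}\psi$. Put
\[
J=\beta_1+\beta_2-E,\qquad L_z=T+zJ .
\]
We write $u=u_++u_o+u_-$ according to the eigenvalues $2,0,-2$ of $\beta_1+\beta_2$, and $u_e=u_++u_-$. The matrix $T_0(\xi)$ interchanges the types $e$ and $o$, and $|T_0(\xi)u_\pm|=|\xi||u_\pm|$ for real $\xi$.

\begin{theorem}\label{vir}
Let $\psi$ be an eigenfunction, and let $u=f(A)\psi\in L^2$. Then $\la u,Ju\ra=0$. If moreover $f$ is holomorphic and of at most exponential growth in $|\Im a|<2$, and $f(A-i)\psi\in L^2$, then $u\in\mathcal D$ and $Tu=-Jf(A-i)\psi$.
\end{theorem}

\begin{proof}
By homogeneity $T\psi_z=-zJ\psi_z$ for $z>0$. Since $T$ is symmetric, $(z-1)\la\psi,J\psi_z\ra=0$. Thus $\la\psi,Je^{isA}\psi\ra=0$ for all real $s$, and the first assertion follows because $J$ commutes with $A$. For the second, write $f(a)e^{-\eta a^2}=\int k(s)e^{ias}ds$, where $k=O(e^{-3|s|/2})$. Apply $T$ under the integral sign and let $\eta\to0$.
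\end{proof}

\begin{corollary}\label{dil}
Every eigenvalue satisfies $|E|<2$. If
\begin{equation}\label{E}
1.92\le E<2,\qquad E\ne1+E_n\ \text{ for all }n,
\end{equation}
then $\psi_z$ extends holomorphically to $\Re z>0$, with $\psi_z\in\mathcal D$ and $L_z\psi_z=0$.
\end{corollary}

We need three lemmas first. In them, and in the rest of the paper, \eqref{E} is assumed, $b=2-E\le0.08$, and $z=e^{i\phi}$ unless otherwise stated. Put
\[
\kappa_n=\sqrt{1-(E-E_n)^2},\qquad \kappa_\infty=\sqrt{1-(E-1)^2}=\sqrt{bE}<0.4 .
\]
Finitely many $\kappa_n$ may be imaginary, none is zero, and the others increase to $\kappa_\infty$. We call $z$ \emph{admissible} if $0<\cos\phi<c_0$, where $c_0$ is a sufficiently small constant.

\begin{lemma}\label{high}
For $u\in\mathcal D$, uniformly in $\phi$,
\[
c\|u\|^2\le-\la u,Ju\ra+C\|L_zu\|^2+C\|\la p\ra^{-1}u\|^2 .
\]
\end{lemma}

\begin{proof}
With $f=L_zu$ we have $T_0(p)u_e=(zE-V)u_o+f_o$. Hardy's inequality gives $\|V|p|^{-1}\|\le\sqrt2(2\nu+\gamma)<3/2$. Hence
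\[
\|1_{|p|>10}\,u_+\|\le\|u_-\|+1.7\|u_o\|+\|f\|\le1.4Y+\|f\|,
\]
where $Y^2=E\|u_o\|^2+(2+E)\|u_-\|^2$. Now use $-\la u,Ju\ra=Y^2-b\|u_+\|^2$.
\end{proof}

\begin{lemma}\label{pair}
Let $\nu=0$, $u\in\mathcal D$, $g\in\R^6$ and $f=(L_z+iT_0(g))u$.

{\rm(i)} If $g=0$ and $|\phi|<\pi/2$, then $c\|u\|^2\le-\la u,Ju\ra+C\|f\|^2$, with constants depending on $\phi$.

{\rm(ii)} If $z$ is admissible and $|g|\le\frac34\kappa_\infty\cos\phi$, then $\|u\|\le C\|f\|/\cos\phi$.
\end{lemma}

\begin{proof}
Let $\Lambda=E/4$, $\chi=1_{|p|\le\Lambda}$, $l=\chi u$, $v=u-l$, and
\[
X=\|W^{1/2}l\|,\qquad Y^2=E\|v_o\|^2+(2+E)\|v_-\|^2 .
\]
Define $X_e,X_o$ in the same way from $l_e,l_o$. We claim that, for any $l$ in the range of $\chi$,
\begin{equation}\label{bern}
\|Wl\|\le\eps_0X,\qquad\|W^{1/2}T_0(p)l\|\le\tfrac{\sqrt3}2EX,\qquad \eps_0=(\gamma\Lambda/\sqrt2)^{1/2}<0.0595 .
\end{equation}
Fix the total momentum $P=p_1+p_2$. As a function of $y=x_1-x_2$, $l$ has its Fourier transform in the ball of radius $k$, where $2k^2+P^2/2=\Lambda^2$. Now
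\[
\int_{\R^3}\frac{G(y)}{|y|}dy=\frac1{2\pi}\int_{S^2}\int_{n^\perp}G\,dS\,dn .
\]
On each plane $n^\perp$ we have $|l|^2\le\frac{k^2}{4\pi}\int|l|^2dS$. By rearrangement this gives $\int|l|^2|y|^{-1}dS\le k\int|l|^2dS$, and averaging over $n$ proves the first inequality. Also $\int|\nabla_{\rm tan}l|^2dS\le k^2\int|l|^2dS$. In an orthonormal frame with first vector $\hat y$, the average of this reads
\[
\int W\bigl(|\partial_1l|^2+\tfrac12|\partial_2l|^2+\tfrac12|\partial_3l|^2\bigr)\le k^2\int W|l|^2 .
\]
By the Cauchy--Schwarz inequality, $\|W^{1/2}\ba_j\cdot p_j\,l\|\le(|P|/2+\sqrt5k)X\le\sqrt3\Lambda X$. This proves \eqref{bern}. It follows that $\|W^{1/2}\chi\|\le\eps_0$ and $\|W\chi\|\le\eps_0^2$.

We display the next estimates for $f=0$ and $g=0$. Restoring $f$ adds $C\|f\|$ to the linear ones and $C\|f\|(\|u\|+\|f\|)$ to the quadratic ones. Restoring $g$ changes the coefficients by $O(|g|)$. The component $o$ of the equation, for $|p|>\Lambda$, gives
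\[
\|v_+\|\le\|v_-\|+(4+\sqrt2\gamma)\|v_o\|+\eps_0X/\Lambda\le2.95Y+X/8 .
\]
Hence
\[
\|v\|\le3.04Y+X/8,\qquad-\la v,Jv\ra\ge0.3Y^2-0.06XY-0.002X^2 .
\]
The same component, for $|p|\le\Lambda$, gives
\[
X_o\le\tfrac{\sqrt3}2X_e+E^{-1}(\eps_0^2X+\eps_0^3\|v\|)\le\tfrac{\sqrt3}2X_e+0.002(X+Y).
\]
So, with $G=\beta_1\beta_2$, we have $\la l,GWl\ra=X_e^2-X_o^2\ge\frac17X^2-0.005X(X+Y)$. Altogether, for $1\le\theta\le\sqrt2$,
\begin{equation}\label{quad}
\la l,GWl\ra-\theta\la v,Jv\ra-\sqrt2\|Wl\|\|v\|\ge0.12X^2-0.35XY+0.3Y^2 .
\end{equation}
The right-hand side is positive definite, and this persists for small $|g|$ and for $\theta$ slightly less than $1$.

Let $\phi\ge0$; the other case is the same. The matrix $G$ anticommutes with $T_0$. Take the real part of the scalar product of the equation with $Gl$, and subtract the imaginary part of its scalar product with $v$. This gives
\begin{multline}\label{ident}
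\la l,GWl\ra-\sin\phi\la v,Jv\ra+\Re\la v,(G+i)Wl\ra+\cos\phi\la l,GJl\ra\\
\le2|g|\|l_o\|(\|l_+\|+\|l_-\|)+C|g|\|v\|^2+2\|f\|\|u\| .
\end{multline}
Note that $\|G+i\|=\sqrt2$. The components $\pm$ of the equation, for $|p|\le\Lambda$, give
\begin{equation}\label{lpm}
\|l_+\|\le C(\|l_o\|+X+Y+\|f\|),\qquad\|l_-\|\le\tfrac17\|l_o\|+C(X+Y+\|f\|).
\end{equation}
For (i), subtract $\cos\phi\la u,Ju\ra$ from both sides of \eqref{ident}. Since $\la l,(GJ-J)l\ra=2E\|l_o\|^2$, \eqref{quad} with $\theta=\sin\phi+\cos\phi$ bounds $X$, $Y$ and $\|l_o\|$, and \eqref{lpm} does the rest.

For (ii), we have $\la l,GJl\ra=b\|l_+\|^2+E\|l_o\|^2-(2+E)\|l_-\|^2$, and $\kappa_\infty^2=bE$. Thus \eqref{lpm} gives
\[
\la l,GJl\ra-\tfrac32\kappa_\infty\|l_o\|(\|l_+\|+\|l_-\|)\ge\tfrac b4\|l_+\|^2+\tfrac14\|l_o\|^2-C(X+Y+\|f\|)^2 .
\]
For small $\cos\phi$, \eqref{quad} and \eqref{ident} now yield $\cos\phi\|u\|^2\le C\|f\|(\|u\|+\|f\|)$.
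\end{proof}

Put $D_z(\xi)=\ba\cdot\xi+z\beta$ and $h_z=D_z(p)-\nu/r$. Let $\Re z>0$, and let $\zeta$ not be of the form $\pm\sqrt{\xi^2+z^2}$ with $\xi$ real. Hardy's inequality and a cut-off show that $h_z-\zeta:H^1\to L^2$ has closed range and finite-dimensional kernel. The usual solution of the radial equation \cite{Th} applies with a complex mass. It shows that a kernel requires $\nu\zeta/a-s_k$ to be a non-negative integer, where $a=\sqrt{z^2-\zeta^2}$ and $\Re a>0$. So the kernel is trivial unless $\zeta=zE_n$. In that case it is spanned by the functions $\varphi_j(z\,\cdot)$, where $(\varphi_j)$ is an orthonormal basis of $\ker(h-E_n)$. When $\kappa=\kappa_n$ is under discussion we put
\[
(\Pi_zu)(x_2)=\Bigl(\int\varphi_j(\bar zx_1)^*u(x_1,x_2)\,dx_1\Bigr)_j ,
\]
and for other values of $\kappa$ we put $\Pi_z=0$. The integrals $\int\varphi_j(\bar zx)^*\varphi_{j'}(zx)dx$ equal $z^{-3}\delta_{jj'}$, so $\Pi_z$ is injective on the kernel.

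\begin{lemma}\label{chan}
Suppose that $0<|\phi|<\pi/2$ and $\kappa=0$, or that $z$ is admissible and $0\le\kappa<\kappa_\infty$.

{\rm(i)} If $|g|\le\kappa\cos\phi$, then $T_0(p+ig)+zJ$ has a bounded inverse.

{\rm(ii)} If $n\in S^2$ and $M=h_z+D_z(p_2+i\kappa\cos\phi\,n)-zE$, then
\[
\|u\|\le C\bigl(\|Mu\|+\kappa\|\la p\ra^{-1}n\times p_2\,u\|+\|\Pi_zu\|\bigr).
\]

{\rm(iii)} For $z=1$ and $\kappa=0$ we have instead $c\|u\|^2\le-\la u,Ju\ra+C\|Mu\|^2$.
\end{lemma}

\begin{proof}
Let $\phi>0$. The eigenvalues of $D_z(\xi_j+ig_j)$ are $\pm\omega_j$, where $\omega_j^2=(\xi_j+ig_j)^2+z^2$ and $\Re\omega_j\ge0$. For $w\in\C^4$ one has $|\Re\sqrt{w\cdot w}|\le|\Re w|$, and likewise for the imaginary parts. Hence
\[
(\Re\omega_j)^2\ge\cos^2\phi-|g_j|^2,\qquad\Im\omega_j\le\sin\phi+|g_j| .
\]
If $\Im\omega_j<0$, then $|\xi_j|>2\sin\phi$, so that $\Re\omega_j\ge|\xi_j|/2$ and $\Im\omega_j\ge-2|g_j|$. It follows that
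\[
\Re(\omega_1+\omega_2)\ge(1+\sqrt{1-\kappa^2})\cos\phi>E\cos\phi,\quad|\Im(\omega_1-\omega_2)|\le\sin\phi+3|g|<E\sin\phi .
\]
Thus $\pm\omega_1\pm\omega_2-zE$ is bounded away from zero. The eigenprojections are uniformly bounded, and (i) follows.

For (ii), take the Fourier transform in $x_2$. The fibres reduce to $h_z\pm\omega_2-zE$. For large $|\xi_2|$ they are uniformly invertible, because $\|\Im h_z\|=\sin\phi$ and $\limsup|\Im\omega_2|\le\kappa\cos\phi$. For every $\xi_2$ they have closed range and finite-dimensional kernel, by the proof of (i) with $g_1=0$. By compactness it is enough to check that the three terms on the right cannot vanish together on a fibre. A kernel requires $(\xi_2+i\kappa\cos\phi\,n)^2=-z^2\kappa_j^2$ for some $j$. This is impossible if $\kappa=0$. If $\kappa>0$ and $n\times\xi_2=0$, it gives $\kappa\cos\phi=|\Re z\kappa_j|$. For admissible $z$ this forces $\kappa=\kappa_j$, and then $\Pi_z$ is injective on the kernel.

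For (iii), it suffices to show that $-J\ge c$ on the spectral subspace $|M|\le\eta$ for some $\eta>0$. On a fibre this subspace has two parts, on which $D(\xi_2)=\pm\omega$ with $\omega\ge1$, and $|h\pm\omega-E|\le\eta$. The operator $J$ does not couple them, and $\beta_2$ compresses to $\pm1/\omega$. For the lower sign $-J\ge E-1$. For the upper sign there are two cases. If $h\le-1$, then $\omega>2$ and $-J\ge E-\frac32$. Otherwise $h$ equals one of the finitely many $E_n<E-1$. Then $\beta_1$ compresses to $E_n$, by the one-electron virial identity, and $-J\ge E-1-E_n>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dil}]
If $E\ge2$, then $J\le0$ and Theorem~\ref{vir} gives $\psi=\psi_+$. The component $o$ of the equation is then $T_0(p)\psi=0$, so $\psi=0$. The case $E\le-2$ is the same.

Assume \eqref{E} and fix $|\phi|<\pi/2$. Take a partition $\sum_0^3\chi_j^2=1$ with $|\nabla\chi_j|\le C/R$. Here $\chi_0$ is supported in $|x|\le2R$, and the others in $|x|\ge R$ with $r\le t/2$, with $t\le r/2$, and with $r,t\ge|x|/4$ respectively. Apply Lemma~\ref{high} to $\chi_0u$, Lemma~\ref{chan}(ii) or (iii) to $\chi_1u$ and $\chi_2u$, and Lemma~\ref{pair}(i) to $\chi_3u$. The omitted potentials are $O(1/R)$. For large $R$, summation gives
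\begin{equation}\label{mourre}
\|u\|\le C\|L_zu\|+C\|\la p\ra^{-1}\chi_0u\|\qquad\text{if }u\in\mathcal D,\ \la u,Ju\ra=0 .
\end{equation}
We also have, for $R\ge1$ and $a>0$,
\begin{equation}\label{unc}
\|\la p\ra^{-1}\chi_0u\|\le CRa^{-1}\|u\|+\|1_{|A|\le a}u\|,
\end{equation}
because $\|\la p\ra^{-1}\chi_0A\|\le CR$.

Let $\phi$ be the supremum of the $\phi'\ge0$ with $e^{-\phi'A}\psi\in L^2$, and suppose that $\phi<\pi/2$. Take
\[
u=f(A)\psi,\qquad f(a)=\frac{e^{-(\phi+\eps)a}}{1+\delta e^{-2\eps a}} .
\]
Then $|f(a-i)-zf(a)|\le C\eps f(a)$, so $\|L_zu\|\le C\eps\|u\|$ by Theorem~\ref{vir}. For small $\eps$, \eqref{mourre} and \eqref{unc} bound $u$ uniformly as $\delta\to0$. Hence $e^{-(\phi+\eps)A}\psi\in L^2$, which is a contradiction. Negative angles are treated in the same way.
\end{proof}

From now on $\psi$ is an eigenfunction satisfying \eqref{E}. We may assume that it has a definite total angular momentum, and that it is symmetric or antisymmetric under exchange. The operator $x_1\times p_1+x_2\times p_2$ is bounded on functions $u$ of this angular momentum. Let $\chi$ be a cut-off with $|x||\nabla\chi|$ bounded, supported where $|x|\ge R$ and $|\hat x-(0,n)|\le\delta$. Applying that operator to $\chi u/|x|$, we find
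\begin{equation}\label{ang}
\|\la p\ra^{-1}n\times p_2\,\chi u\|\le C\delta\|\chi u\|+C_\chi R^{-1}\|u\| .
\end{equation}

\section{The partial wave decomposition}

Let $\mathcal Y$ be the space of $y\in L^2(\R_+;\C^2)$ with $r^My\in L^2$ for all $M$. Let $v(t)$ be a distribution on $t>0$ with values in $\mathcal Y$, or in finitely many copies of $\mathcal Y$ or $\C$. We say that it has \emph{order} at most $s$ if
\[
\int v(\Lambda t)\chi(t)\,dt=O(\Lambda^{s+\eps})\qquad(\Lambda\to\infty)
\]
in every seminorm, for all $\chi\in C_0^\infty(\R_+)$ and $\eps>0$. Both $\partial_t$ and $1/t$ lower the order by one.

\begin{theorem}\label{obs}
Let $\kappa=\kappa_n$ be real. If $\la t\ra^{-s_0}e^{\kappa t+\eps r}\psi\in L^2$ for some $s_0$ and some $\eps>0$, then $e^{\kappa t}\Pi_1\psi$ has order $-\infty$.
\end{theorem}

The proof rests on the following fact about the ionization of a hydrogenic state.

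\begin{lemma}\label{dip}
Let $h_k\varphi=E_n\varphi$, $\varphi\ne0$, let $E'>1$, and put $k'=k+l\operatorname{sgn}k$. For all large $l$ the equation $h_{k'}\chi=E'\chi$ has a polynomially bounded solution, $O(r^{s_{k'}})$ at the origin, with $\int_0^\infty r^l\varphi^T\chi\,dr\ne0$.
\end{lemma}

\begin{proof}
Write $s'=s_{k'}$ and $p=\sqrt{E'^2-1}$. The matrix $N=s'\sj+k'\sigma_1-\nu$ has rank one; let $n$ be a real unit vector in its range. The substitution $\chi=r^{s'}\int_{-ip}^{ip}e^{qr}w(q)dq$ turns the equation into $((q\sj+\sigma_3-E')w)'=Nw$. This is solved by $(q\sj+\sigma_3-E')w=f(q)n$ with $f'/f=(2s'q+2\nu E')/(q^2+p^2)$. Putting $q=ip\tanh x$ we obtain
\[
\chi(r)=r^{s'}\int_\R e^{ipr\tanh x+2i\nu E'x/p}(\cosh x)^{-2s'}\,(ip\tanh x\,\sj+\sigma_3+E')n\,dx .
\]
Let $\varphi=r^{s_k}e^{-ar}\sum_0^dP_jr^j$ with $P_d\ne0$. Then $a\sj P_d=(\sigma_3-E_n)P_d$, so neither component of $P_d$ vanishes. Write $a+ip=\rho e^{i\vartheta}$, $0<\vartheta<\pi/2$, and $m_j=l+s_k+s'+j+1$. The contribution of $P_j$ to the integral is
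\[
\frac{\Gamma(m_j)}{\rho^{m_j}}\int_\R\frac{(\cosh x)^{m_j-2s'}}{\cosh^{m_j}(x-i\vartheta)}\,e^{2i\nu E'x/p}\,P_j^T(ip\tanh x\,\sj+\sigma_3+E')n\,dx .
\]
As $l\to\infty$, $m_j-2s'$ converges, and $n$ can be taken to converge to an eigenvector $n_\pm$ of $\sigma_3$ with eigenvalue $\pm1$. Move the contour to $\Im x=\vartheta$ and apply Laplace's method at $x=i\vartheta$, where $ip\tanh x=-p^2/a$. Each integral is $O(l^{-1/2})$. That with $j=d$ is asymptotic to a non-zero multiple of
\[
l^{-1/2}\bigl[p^2a^{-2}(\pm1-E_n)\pm1+E'\bigr]n_\pm^TP_d .
\]
The bracket equals $\pm(E'\pm1)(E'+E_n)/(1\pm E_n)\ne0$. Because of the factor $\Gamma(m_j)$, the term $j=d$ dominates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obs}]
Put $\varrho=E-E_n\in(0,1)$ and $E'=E+\varrho>1$. Let $v=\chi(r/t)e^{\kappa t}\psi$, where $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Decompose $v$ into partial waves $\mathcal K_{k_1}\otimes\mathcal K_{k_2}$. For each $k_1$ only finitely many $k_2$ occur. The cut-off produces errors of order $-\infty$, which we omit.

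The matrix $\sigma_3-\kappa\sj$ of the second electron has the eigenvalues $\pm\varrho$, with eigenvectors $\xi_+=(1+\varrho,-\kappa)$ and $\xi_-=\sigma_1\xi_+$. One has $\varrho\,\sj\xi_\pm=\pm(\kappa\xi_\pm+\xi_\mp)$. For $v=\xi_+v^++\xi_-v^-$ the equation becomes
\begin{align}
(h-E_n+U+\tfrac\kappa\varrho\partial_t)v^++B^*v^-&=0,\label{plus}\\
(h-E'+U-\tfrac\kappa\varrho\partial_t)v^-+Bv^+&=0,\label{minus}
\end{align}
where $B=\varrho^{-1}\partial_t+K_2/t$, $B^*=-\varrho^{-1}\partial_t+K_2/t$ and
\[
U=\sum_{l\ge0}W_l\,t^{-l-1},\qquad W_0=\gamma-\nu,\qquad W_l=\gamma r^lP_l(\hat x_1\cdot\hat x_2),
\]
$P_l$ being the Legendre polynomial. By the hypothesis on $\psi$, the series may be truncated at the cost of an error of arbitrarily low order. Since $W_l$ changes $|k_1|$ and $|k_2|$ by at most $l$, each partial wave of the equations then involves only finitely many others. For $y=2\varrho v^--Bv^+$, \eqref{plus} and \eqref{minus} give
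\begin{equation}\label{y}
(h-E'+U)y=[B,U]v^++2\kappa\,\partial_tv^-+B(\tfrac\kappa\varrho\partial_tv^++B^*v^-),
\end{equation}
and
\[
[B,U]=\sum_lt^{-l-2}\bigl([K_2,W_l]-(l+1)\varrho^{-1}W_l\bigr).
\]

The operator $h_k-E'$ has a continuous left inverse on $\mathcal Y$. Indeed, near infinity its homogeneous solutions are bounded and none is in $L^2$, so one may integrate from infinity by variation of constants. The operator $h_k-E_n$ has a continuous left inverse on $\mathcal Y$ modulo its kernel. Let $\Pi$ be the projection on $\ker(h-E_n)$, and let $k_0$ be the value of $|k|$ belonging to $E_n$.

Let $s$ be the supremum of the orders of all partial waves of $v^\pm$. It is less than $+\infty$; suppose that it is finite. By \eqref{plus} and \eqref{minus}, the waves of $v^-$ and $(1-\Pi)v^+$ have order at most $s-1$. By \eqref{y}, those of $y$ then have order at most $s-2$. We claim that for $|k_1|\ge k_0+l$, $l\ge1$,
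\begin{equation}\label{ord}
v^+\text{ has order}\le s-l-1,\qquad v^-\text{ and }y\text{ have order}\le s-l-2 .
\end{equation}
Assume this for smaller $l$. Then the waves with $|k_1|<k_0+l$ contribute to $Uv^+$ and $Uv^-$, in the range $|k_1|\ge k_0+l$, terms of order at most $s-l-1$ and $s-l-2$. If $s_l$ is the supremum of the orders of $v^\pm$ in this range, \eqref{plus} and \eqref{minus} give $s_l\le\max(s_l-1,s-l-1)$. So $s_l\le s-l-1$, and one more use of \eqref{minus} proves \eqref{ord}. Inserting these orders in \eqref{y}, we find that for $|k_1|=k_0+l$
\begin{equation}\label{key}
(h-E')y=t^{-l-2}\bigl([K_2,W_l]-(l+1)\varrho^{-1}W_l\bigr)\Pi v^++(\text{order}\le s-l-3).
\end{equation}

The function $\Pi v^+$ has finitely many waves $\varphi_{k_1}(r)a_{k_1k_2}(t)$, and one of them has order $s$. Among those of order greater than $s-1$, choose one with $|k_2|$ maximal. Put $k_j'=k_j+l\operatorname{sgn}k_j$ and take the wave $(k_1',k_2')$ of \eqref{key}. By parity and the choice of $k_2$, only $a_{k_1k_2}$ contributes above the order of the error.

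Realize $\mathcal K_k$ as the binary forms of degree $2|k|-1$. The part $\mathcal K_k\to\mathcal K_{k'}$ of multiplication by a spherical harmonic of degree $l$ is then, up to a constant, multiplication by the corresponding form of degree $2l$. The constant is not zero, as one sees on highest weight vectors. Hence the part $\mathcal M:\mathcal K_{k_1}\otimes\mathcal K_{k_2}\to\mathcal K_{k_1'}\otimes\mathcal K_{k_2'}$ of $P_l(\hat x_1\cdot\hat x_2)$ is multiplication by a non-zero polynomial, and is injective.

Finally take $l$ large and pair with the function $\chi$ of Lemma~\ref{dip}. The left-hand side of \eqref{key} gives zero. Therefore
\[
\gamma\Bigl(l\operatorname{sgn}k_2-\frac{l+1}\varrho\Bigr)\Bigl(\int_0^\infty r^l\varphi_{k_1}^T\chi\,dr\Bigr)\mathcal M\,a_{k_1k_2}
\]
has order at most $s-1$. None of the constant factors vanishes, and this contradicts the choice of $a_{k_1k_2}$. Hence $s=-\infty$.
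\end{proof}

\section{The decay of eigenfunctions}

For $r\le t$ put $N=|x|\cos\theta(\arctan(r/t))$, and extend $N$ symmetrically to $r\ge t$. Here $\theta$ is smooth, $0\le\theta'\le1$, $\theta=0$ near $0$, and $\theta=\arccos\frac34<\frac\pi4$ near $\frac\pi4$. Then $|\nabla N|\le1$ and $N\ge\max(r,t)$. Also $N=|x|$ near the \emph{axes} $r=0$ and $t=0$, and $N=\frac34|x|$ near $r=t$.

\begin{theorem}\label{decay}
$e^{\kappa N}\psi\in L^2$ for every $\kappa<\kappa_\infty$.
\end{theorem}

\begin{lemma}\label{wt}
Let $z$ be admissible, $0\le\kappa<\kappa_\infty$, and $a_z=\Pi_z\psi_z$. There are $\eps,R,C,s>0$ with the following properties. Let $F=\kappa\cos\phi\,N+F_1$, where $F_1(r,t)$ is symmetric and has Lipschitz constant at most $\eps$, and suppose that $e^F\psi_z\in L^2$. Then
\begin{equation}\label{wt1}
\|e^F\psi_z\|\le C\|e^{F(0,t)}a_z\|+C\sup_{|x|\le R}e^F .
\end{equation}
If moreover $f(t)=F_1(0,t)$ satisfies $tf'\ge s$ for all $t\ge R_1$, or $tf'\le-s$ for all $t\ge R_1$, where $R_1\ge R$, then
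\begin{equation}\label{wt2}
\|e^F\psi_z\|\le C(R_1)\sup_{|x|\le2R_1}e^F .
\end{equation}
\end{lemma}

\begin{proof}
The function $u=e^F\psi_z$ lies in $\mathcal D$ and solves $(L_z+iT_0(\nabla F))u=0$. Cover $|x|\ge R$ by finitely many narrow cones, with a subordinate partition of unity $\chi_j$ satisfying $|\nabla\chi_j|\le C/R$. On each cone freeze $\nabla N$. Use Lemma~\ref{pair}(ii) on cones about points with $x_1=x_2$, Lemma~\ref{chan}(ii) and \eqref{ang} on cones about points of the axes, and Lemma~\ref{chan}(i) elsewhere. All errors are small multiples of $\|u\|$ when $\eps$ is small and $R$ is large.

For $t\ge R/2$ we have $F(0,t)-F\le\eps r$ and $|F(0,t)-F|\le\eps r+r^2/R$. Since $\varphi_j(\bar z\,\cdot)$ decays exponentially, $\Pi_z\chi_ju$ differs from $\chi_j(0,x_2)e^{F(0,t)}a_z$ by a small multiple of $\|u\|$. The other axis gives the same contribution by symmetry. This proves \eqref{wt1}.

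For \eqref{wt2} we may assume that $\kappa=\kappa_n$. With $\varrho=E-E_n$,
\[
(D_z(p_2)-z\varrho)a_z=-\Pi_z(W-\nu/t)\psi_z .
\]
The function $a_z$ has finitely many partial waves. In radial form the equation is therefore $\partial_ta_z=z\sj(\sigma_3-\varrho)a_z+g$, and the Cauchy--Schwarz inequality in $x_1$ gives $\|te^{F(0,t)}g\|_{L^2(t\ge1)}\le C\|u\|$. The matrix $\sj(\sigma_3-\varrho)$ has the eigenvalues $\pm\kappa$. The corresponding components $d_\pm$ of $e^{F(0,t)}a_z$, cut off to $t\ge R_1$, satisfy
\[
d_\pm'=(\kappa\cos\phi\pm z\kappa+f')d_\pm+g_\pm,\qquad\|tg_\pm\|\le C\|u\|+C(R_1)\sup_{|x|\le2R_1}e^F .
\]
Multiply by $t\bar d_\pm$, integrate and take real parts. We may assume that $\eps\le\kappa\cos\phi$ and $R\eps\ge s$, and then $(s-\frac12)\|d_\pm\|\le\|tg_\pm\|$. The constant multiplying $\|u\|$ does not depend on $s$, so for large $s$ \eqref{wt2} follows from \eqref{wt1}.
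\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
We first note how bounds pass from complex to real $z$. Let $G$ be continuous and homogeneous of degree one, and suppose that $\la x\ra^{-s}e^{G\Re z}\psi_z\in L^2$ for $z=e^{\pm i\phi}$. For $\eta\in C_0^\infty$ the function
\[
z\mapsto\la\eta,(1+z|x|)^{-s}e^{zG}\psi_z\ra
\]
is of exponential type in $|\arg z|\le\phi$. By scale invariance it is bounded by $C\|\eta\|$ on the two boundary rays. The Phragm\'en--Lindel\"of theorem shows that the hypothesis holds throughout the sector.

For admissible $z$ let $\kappa(z)$ be the supremum of the $\kappa\le\kappa_\infty$ with $e^{\kappa\cos\phi N}\psi_z\in L^2$. By the preceding remark it suffices to show that $\kappa(z)=\kappa_\infty$. Suppose that $\kappa=\kappa(z)<\kappa_\infty$ is not one of the $\kappa_n$. Apply \eqref{wt1} with
\[
F=\cos\phi\,\min\bigl((\kappa+\eps)N,\ (\kappa-\eps)N+M\bigr)
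\]
and let $M\to\infty$. This contradicts the definition of $\kappa(z)$. So, if the theorem is false, $\kappa(z)$ attains a least value $\kappa=\kappa_n$ on the admissible $z$.

Apply \eqref{wt2} with
\[
F_1=-2s\log(R_1+N)-\delta N+\tfrac\eps4\min(r,t,M),
\]
where $R_1$ is large, and let $\delta\to0$ and $M\to\infty$. For every admissible $z$ this gives
\begin{equation}\label{poly}
\la x\ra^{-2s}e^{(\kappa N+\eps'\min(r,t))\Re z}\,\psi_z\in L^2
\end{equation}
for some $s$ and some $\eps'\in(0,\kappa)$. Hence \eqref{poly} holds, with suitable $s$ and $\eps'$, on every closed subsector of $\Re z>0$. At $z=1$ it implies the hypothesis of Theorem~\ref{obs}.

The function $z\mapsto e^{\kappa zt}a_z\in L^2(\frac12<t<4)$ is holomorphic in $\Re z>0$, and polynomially bounded in closed subsectors. For $z>0$ we have $a_z(x_2)=a_1(zx_2)$. By Cauchy's estimates, therefore, all $t$-derivatives of $e^{\kappa zt}a_z$ obey one and the same polynomial bound as $z\to+\infty$. By Theorem~\ref{obs} and the uniform boundedness principle, for each $M$ the function is $O(z^{-M})$ in some negative Sobolev norm. Interpolation shows that it decreases rapidly in $L^2(1<t<2)$. By the two constants theorem it does so on every ray in $\Re z>0$. Thus $\la t\ra^Me^{\kappa t\cos\phi}a_z\in L^2$ for all $M$ and all admissible $z$.

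Now let $F_1=M\log(1+\eps N/2M)$. Applying \eqref{wt1} to $F_1-\delta N$ and letting $\delta\to0$, we see that $e^F\psi_z\in L^2$. The bound \eqref{wt2} holds with $R_1$ independent of $M\ge2s$. Letting $M\to\infty$ gives $\kappa(z)>\kappa$ for every admissible $z$, which is a contradiction.
\end{proof}

\section{The rate of total break-up}

\begin{theorem}\label{beyond}
There is $\kappa'>\kappa_\infty$ such that $e^{\kappa'|x|}\psi$ is square integrable in a conic neighbourhood of the axes.
\end{theorem}

Near the axis $r=0$ the terms $W-\nu/t$ are $O(1/t)$. We shall prove a Carleman estimate for
\[
P=h+D(p_2)-E
\]
which loses only $t^{5/6}$. In this section $\kappa=\kappa_\infty$, $\varrho=E-1$, $\sv=\kappa/\varrho$ and $s=r^2/t^2$. Small constants $\eps_1\gg\eps_2\gg\eta\gg\delta$ are chosen in this order, and then a large $L_0$. Put $\lambda_0=\frac23-2\eps_1$ and $\sigma=\frac13+\frac12\eps_2$. The weights are
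\[
F=\kappa t+f(t)+\tfrac12mr^2,\qquad m=\lambda\sv/t,
\]
of two kinds:

(a) $\lambda\in\{0,\lambda_0\}$ and $f=-Mt^\sigma-\delta't$, where $M\in\{1,2\}$ and $0<\delta'\le\delta^3$;

(b) $\lambda=\lambda_0$, $f(L_0)=0$ and $f'=\Theta\bigl(t^{-2/3}\sinh(\eps_2\log(t_1/t))\bigr)$, where $t_1\ge1$.

\noindent
Here $\Theta$ is smooth, concave and non-decreasing, with $\Theta(g)=g$ for $g\le\delta^3/2$ and $\Theta(g)=\delta^3$ for $g\ge2\delta^3$. For $t\ge L_0/4$ we have $|f'|\le\delta$ and $|t^kf^{(k+1)}|\le C_k$, uniformly in $\delta'$ and $t_1$. In case (b), since $\Theta(g)\ge g\Theta'(g)$,
\begin{equation}\label{f}
tf''+\tfrac23f'\ge-\eps_2(|f'|+t^{-2/3}),\qquad|tf''|\le2|f'|+t^{-2/3}.
\end{equation}

\begin{lemma}\label{carl}
Let $u$ have the angular momentum of $\psi$ and be supported in $r\le\delta t$, $t\ge L_0$. If $e^Fu$ and $e^FPu$ are in $L^2$, then, uniformly in $\delta'$ and $t_1$,
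\[
\|t^{-5/6}e^Fu\|\le C\|e^FPu\|+C'\|1_{r\le4t^{2/3}}\,e^Fu\| .
\]
Here $C'=0$ except in case {\rm(a)} with $\lambda=\lambda_0$.
\end{lemma}

\begin{proof}
A dyadic partition of unity in $t$ produces errors $O(1/t)$. So we may assume that $w=e^Fu$ is supported in $L\le t\le3L$. The conjugated operator is
\[
P_F=h_F+D(p_2+i\tau\hat x_2)-E,\quad h_F=h+im\,\ba_1\cdot x_1,\quad\tau=\kappa+f'-\tfrac12\lambda\sv s .
\]

\emph{Step 1: localization.} On the set
\[
\mathcal U=\{L/2<t<4L,\ r<2\delta t,\ |\xi_2|<2\eta\}
\]
put $\zeta=\xi_2+i\tau\hat x_2$ and $\omega=\sqrt{1+\zeta^2}=\varrho+O(\eta)$. We use the Weyl calculus in $x_2$ with small parameter $1/L$ \cite{Zw}, and denote symbols and operators by the same letter. All symbols are smooth functions of $(r^2/L^2,x_2/L,\xi_2)$. Let $B_\pm$ have the symbol $\frac12\chi\,(1\pm D(\zeta)/\omega)$. Here $\chi$ is supported in $\mathcal U$, and equals $1$ when $|\xi_2|\le\eta$ and $x$ is near the support of $w$. Let $g_+\in C_0^\infty(0,2)$ and $g_-\in C_0^\infty(2,\infty)$ equal $1$ near $1$ and $2E-1$ respectively, and put
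\[
w_\pm=g_\pm(h)B_\pm w .
\]
These functions are concentrated in $\mathcal U$ up to $O(L^{-\infty})\|w\|$. In the variable $x_1$ this follows from the finite propagation speed of $h$. The values of symbols outside $\mathcal U$ therefore play no part. We claim that
\begin{equation}\label{ell}
\|w\|\le C(\|P_Fw\|+\|w_+\|+\|w_-\|).
\end{equation}
Localize $\hat x_2$ within $\delta$ of a vector $n$ and freeze the coefficients. This replaces $P_F$ by $P_0=h+D(p_2+i\kappa n)-E$, with errors $O(\delta)+O(1/L)$. Take the Fourier transform in $x_2$, so that the fibres reduce to $h\pm\omega-E$.

If $|\xi_2|\le\eta$, then $h\pm\omega-E$ is invertible off the set where $g_\pm(h)=1$. If $|\xi_2|\ge\eta$ and $|n\cdot\xi_2|\ge|\xi_2|/2$, then $|\Im\omega|\ge c_\eta$, and the fibre is invertible. In the remaining case $|n\times\xi_2|\ge c_\eta\la\xi_2\ra$. Then Hardy's inequality gives, for $v$ in the fibre,
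\[
(1-2\nu)\|v\|\le\|P_0v\|+C\la\xi_2\ra\|\la p\ra^{-1}v\|,
\]
and the last term is handled by \eqref{ang}. Summation over $n$ proves \eqref{ell}.

\emph{Step 2: a scalar equation.} Let $\epsilon=E\mp\omega$, so that $B_\pm P_F=(h_F-\epsilon)B_\pm+O(1/L)$. Let $A_1=\frac12(x_1\cdot p_1+p_1\cdot x_1)$ and $\beta=\beta_1$. We have the exact identities
\begin{gather*}
\{h,\ba_1\cdot x_1\}=2A_1-2\nu\,\ba_1\cdot\hat x_1,\qquad i[h,A_1]=h-\beta,\\
h^2-1=(h-\beta)^2-2\nu\beta/r,\qquad\{h,h-\beta\}=2(h-\beta)^2-2\nu\beta/r .
\end{gather*}
The first gives $h_F^2=h^2-m^2r^2+2imA_1+O(1/L)$. Apply the bounded operator $g_\pm(h)(h_F+\epsilon)$ to the equation for $B_\pm w$. Commuting $g_\pm(h)$ with $mA_1$, with $m^2r^2$ and with symbols costs $O(1/L)$. Thus, with $\theta=\epsilon^2-1$,
\[
\|(S+iR)w_\pm\|\le C(\|P_Fw\|+L^{-1}\|w\|),
\]
where
\[
S=h^2-1-m^2r^2-\Re\theta,\qquad R=2mA_1-\Im\theta .
\]
The square of the left-hand side is $\|Sw_\pm\|^2+\|Rw_\pm\|^2+\la w_\pm,i[S,R]w_\pm\ra$. All $h^kw_\pm$ lie in the domain of $A_1$, which justifies the commutations below.

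\emph{Step 3: the commutator.} Write $\theta=\Xi(\zeta^2+\kappa^2)$, with $\Xi$ real analytic, and $\Xi_0=\Xi'(0)\ne0$. For the upper sign $\Xi(0)=0$ and $\Xi_0=-1/\varrho$. Let $\xi_t$ and $\xi_\perp$ be the parts of $\xi_2$ along and across $x_2$. Then
\[
\partial_{r^2}\theta=(\Xi_0\kappa+O(\eta))m/t,\qquad\partial_{\xi_t}\theta=2i\Xi_0\kappa+O(\eta).
\]
Modulo $O(L^{-2})$, $i[S,R]$ is the sum of the five terms
\begin{align*}
i[h^2,2mA_1]&=2m\{h,h-\beta\},\\
-i[h^2,\Im\theta]&=-4(\partial_{r^2}\Im\theta)A_1=O(\eta)(m/t)A_1,\\
-i[m^2r^2+\Re\theta,2mA_1]&=4mr^2(m^2+\partial_{r^2}\Re\theta)+O(\eta)(m/t)A_1,\\
i[m^2r^2,\Im\theta]&=(4\Xi_0\kappa+O(\eta))m^2r^2/t,\\
i[\Re\theta,\Im\theta]&=4|\Xi'|^2\bigl(|\xi_t+i\tau|^2(f''+ms)+\tau\xi_\perp^2/t\bigr).
\end{align*}
Hence
\begin{equation}\label{comm}
i[S,R]=2m\{h,h-\beta\}+4m(\lambda\sv+\Xi_0\kappa)^2s+4\Xi_0^2(\kappa^2f''+\kappa\xi_\perp^2/t)+\mathcal R .
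\end{equation}
On $w_\pm$ the form $\mathcal R$ is bounded by $C\eta\,(mp_1^2+ms+|f''|+\xi_\perp^2/t)+O(L^{-2})$. Here and below, inequalities between symbols of size $1/L$ pass to the operators with an error $O(L^{-2})$, by the sharp G\aa rding inequality.

If $\lambda=0$, then $f''\gg L^{-5/3}$, and \eqref{comm} is at least $L^{-5/3}$ for both signs. Let $\lambda=\lambda_0$. On $w_-$ we have $\{h,h-\beta\}\ge h^2\ge c(1+p_1^2)$, and $|tf''|\le C\delta$, so that \eqref{comm} is at least $c/L$.

\emph{Step 4: the function $w_+$.} Expanding $\Xi$ we find
\[
S=h^2-1+\lambda(1-\lambda)\sv^2s+\xi_\perp^2/\varrho-2\sv f'+O(\eta)(s+|f'|+\xi_\perp^2)+O(\xi_t^2).
\]
For $0\le\mu\le1$ we may subtract $2\mu\sv S/t$ from \eqref{comm}, at a cost of $\frac12\|Sw_+\|^2+O(L^{-2})\|w\|^2$. The term $\xi_t^2/t$ is harmless, because $|\xi_t|\le C|\Im\theta|$ and $\Im\theta=2mA_1-R$. It costs at most $CL^{-1}(\|Rw_+\|^2+\delta^2\|p_1w_+\|^2)+O(L^{-2})\|w\|^2$. What remains is $2\sv/t$ times
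\begin{multline}\label{pos}
(2\lambda-\mu)(h-\beta)^2+2(\mu-\lambda)\frac{\nu\beta}r+\lambda(1-\lambda)(2-2\lambda-\mu)\sv^2s\\
+\frac{2-\mu}\varrho\,\xi_\perp^2+2\sv(tf''+\mu f'),
\end{multline}
with errors $C\eta(p_1^2+s+\xi_\perp^2+|tf''|+\mu|f'|)$. Note that $(h-\beta)^2\ge(1-2\nu)^2p_1^2$.

In case (a) take $\mu=0$. The only negative term is controlled by
\[
\la w_+,r^{-1}w_+\ra\le L^{-2/3}\|w_+\|^2+2\|p_1w_+\|\,\|1_{r\le L^{2/3}}w_+\| .
\]
We have $tf''\gg L^{-2/3}$, and $\|1_{r\le L^{2/3}}w_+\|\le C\|1_{r\le2L^{2/3}}w\|+O(L^{-\infty})\|w\|$. This gives a lower bound $L^{-2/3}$ for \eqref{pos}, apart from the term with $C'$.

In case (b) take $\mu=\frac23+\eps_1$ if $f'\ge0$ on $[L/2,4L]$, and $\mu=\frac23-\eps_1$ otherwise. If $f'$ changes sign on this interval, then $|f'|\le C\eps_2t^{-2/3}$ there. In every case \eqref{f} gives
\[
2\sv(tf''+\mu f')-C\eta(|tf''|+|f'|)\ge-C\eps_2t^{-2/3}.
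\]
Moreover $\eps_1\le\mu-\lambda\le3\eps_1$ and $2-2\lambda-\mu\ge3\eps_1$. Let $\beta_\pm=\frac12(1\pm\beta)$ and $\Lambda_+=1_{h>0}$. For $v=\Lambda_+v$ we have $\beta_-v=\Lambda_+\beta_-v-(1-\Lambda_+)\beta_+v$, and so
\[
\|\beta_-v\|\le\|(h+1)\beta_-v\|+\|(h-1)\beta_+v\|\le4\|p_1v\| .
\]
Thus $\beta/r\ge1/r-16p_1^2$ on such $v$. For small $\eps_1$ the first three terms of \eqref{pos} are therefore at least $c\,\eps_1(p_1^2+1/r+s)$. Since $1/r+r^2/t^2\ge t^{-2/3}$, \eqref{pos} with its errors is at least $c\,\eps_1t^{-2/3}$.

In all cases we have proved
\[
L^{-5/6}\|w_\pm\|\le C(\|P_Fw\|+L^{-1}\|w\|)+C'\|1_{r\le2L^{2/3}}w\| .
\]
Together with \eqref{ell} this gives the lemma.
\end{pro of}

\begin{proof}[Proof of Theorem~\ref{beyond}]
Let $u$ be $\psi$ multiplied by a cut-off $\chi(r/t)\tilde\chi(t)$, which is supported in $r\le\delta t$, $t\ge L_0$ and equals $1$ for $r\le\delta t/2$, $t\ge2L_0$. Then $Pu=O(1/t)u+g$, where $g$ comes from the cut-off. Since $\lambda_0/\varrho<0.73$, on the support of $u$ we have
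\[
\kappa t+\tfrac12mr^2\le\kappa|x|-c\,st .
\]
As $f'\le\delta^3$, Theorem~\ref{decay} shows that $e^Fg$ is bounded in $L^2$, uniformly for all our weights. The term $O(1/t)u$ is absorbed by the left-hand side of Lemma~\ref{carl}.

We use that lemma three times. For weights of type (a), $e^Fu\in L^2$ by Theorem~\ref{decay}. Take first $\lambda=0$, $M=1$ and let $\delta'\to0$. This gives $t^{-5/6}e^{\kappa t-t^\sigma}u\in L^2$.

Next take $\lambda=\lambda_0$, $M=2$. On $r\le4t^{2/3}$ we have $mr^2=O(t^{1/3})=o(t^\sigma)$, so the term with $C'$ is bounded by the first step. Letting $\delta'\to0$ gives $t^{-5/6}e^{\kappa t+mr^2/2-2t^\sigma}u\in L^2$.

A weight of type (b) has $f\le C-ct^{1/3+\eps_2}$, with constants depending on $t_1$. Hence $e^Fu\in L^2$ for it. Apply the lemma and let $t_1\to\infty$, so that $f'\to\delta^3$. We obtain $t^{-5/6}e^{(\kappa+\delta^3)t}u\in L^2$. This proves the theorem near $r=0$, and by symmetry near $t=0$.
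\end{proof}

\section{The absence of embedded eigenvalues}

\begin{theorem}\label{main}
Let $0<\gamma\le1/100$ and $0<\nu<1/2$. Then $H$ has no eigenvalues in $[1.92,\infty)\setminus\{1+E_n:n\ge1\}$.

In particular, let $\alpha$ have its physical value and let $1\le Z\le38$. Then the Dirac--Coulomb operator of the two-electron atom has no eigenvalues in $[2\sqrt{1-\alpha^2Z^2},\infty)$, except possibly at the ionization thresholds. It has none at all between $2\sqrt{1-\alpha^2Z^2}$ and the first threshold.
\end{theorem}

\begin{proof}
By Corollary~\ref{dil} we may assume \eqref{E}. Let $\kappa'<1$ be as in Theorem~\ref{beyond}. We first show that
\begin{equation}\label{growth}
\|\psi_z\|\le Ce^{C/\cos\phi},\qquad|\phi|<\pi/2 .
\end{equation}
It is enough to consider $z$ near $i$, the point $-i$ being similar. Fix $\kappa_\infty<q_1<q_2<\kappa'$.

For $|\xi_2|\ge q_1$ the eigenvalues $\pm\sqrt{\xi_2^2-1}$ of $D_i(\xi_2)$ have imaginary parts of modulus at most $\sqrt{1-q_1^2}<E-1$. Since $\|\Im h_i\|=1$, the fibres of $h_i+D_i(p_2)-iE$ are uniformly invertible for such $\xi_2$. For $|\xi_2|\le q_1$ they are elliptic in $p_1$, by Hardy's inequality. So there is a compact set $Q=\{|\xi_1|\le\Lambda,\ |\xi_2|\le q_1\}$ such that, for $z$ near $i$,
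\begin{equation}\label{last}
\|u\|\le C\|(h_z+D_z(p_2)-zE)u\|+C\|1_Q(p)u\| .
\end{equation}
Let $\chi$ be homogeneous of degree zero and equal to $1$ near $r=0$. Take its support so narrow that on it Theorem~\ref{beyond} applies and $|\xi\cdot x|\le q_2|x|$ for $\xi\in Q$. For real $z>q_2/\kappa'$ and $\xi\in Q$,
\[
\widehat{\chi\psi_z}(\xi)=z^{-3}\widehat{\chi\psi}(\xi/z).
\]
The right-hand side is an absolutely convergent integral for all complex $z$ with $|z|>q_2/\kappa'$. By analytic continuation $\|1_Q(p)\chi\psi_z\|\le C$ for $|z|=1$, $\Re z>0$.

Now take a partition $1=\chi_0+\chi_1+\chi_2+\chi_3$ with gradients $O(1/R)$. Here $\chi_0$ is as in Section 2, $\chi_1=(1-\chi_0)\chi$, and $\chi_2$ is its image under exchange. By \eqref{last},
\[
\|\chi_j\psi_z\|\le C+C\|\chi_0\psi_z\|+CR^{-1}\|\psi_z\|,\qquad j=1,2 .
\]
By Lemma~\ref{pair}(ii), $\|\chi_3\psi_z\|\le C(R\cos\phi)^{-1}\|\psi_z\|$. Since $\sin\phi\,\la u,Ju\ra=\Im\la u,L_zu\ra$, Lemma~\ref{high} and \eqref{unc} give
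\[
\|\chi_0\psi_z\|\le C(R^{-1}+Ra^{-1})\|\psi_z\|+Ce^{\pi a/2}.
\]
Choosing $R$ a large multiple of $1/\cos\phi$, and $a$ a large multiple of $R$, proves \eqref{growth}.

For $q<0$ define
\[
\Phi(q)=\int_0^\infty e^{qz-z^{3/4}}\psi_z\,dz .
\]
The norm $\|\psi_z\|$ depends only on $\arg z$. Rotating the ray of integration continues $\Phi$ to $\C\setminus[0,\infty)$, and shows that it is bounded outside every sector about the positive axis. By \eqref{growth} we may also integrate along the parabolas $z=y\pm iy^2$, $y\ge0$. This shows that $\Phi$ has smooth boundary values on the real axis from both sides, and that $\|\Phi(q)\|\le Ce^{C|q|^3}$. Let $\mu(q,x)=\Phi(q+i0)-\Phi(q-i0)$. Then
\begin{equation}\label{borel}
(T+J\partial_q)\mu=0,
\end{equation}
and $\mu=0$ for $q<0$. By Theorem~\ref{beyond} the integral defining $\Phi$ converges for $\Re q<\kappa'|x|$ when $x$ is near the axes, so $\mu$ vanishes there too.

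The coefficients of \eqref{borel} are analytic on $\R\times\Omega$, where $\Omega=\{x_1\ne0,\ x_2\ne0,\ x_1\ne x_2\}$. Holmgren's theorem \cite[\S21]{Tr} states that a distribution solution of a determined first order system with analytic coefficients, which vanishes on one side of a smooth non-characteristic hypersurface, vanishes near that hypersurface. A conormal $(1,\xi)$ is characteristic for \eqref{borel} when $\det(T_0(\xi)+iJ)=0$. Since $E>1$, this means that $\xi$ lies on the boundary of
\[
\mathcal C=\bigl\{\xi:\ |\xi_j|\le1,\ \sqrt{1-\xi_1^2}+\sqrt{1-\xi_2^2}\ge E\bigr\}.
\]
This is a symmetric convex body with a smooth boundary of positive curvature, on which $|\xi_j|\le\kappa_\infty$. Its support function $\rho_0$ is a norm, smooth off the origin, and $\rho_0(x)\le\kappa_\infty(r+t)$.

For $x\in\Omega$ put $\rho(x)=\inf\{q:(q,x)\in\operatorname{supp}\mu\}\in[0,\infty]$. This function is lower semicontinuous. Let $\{\rho_0(x-x_0)<d\}\subset\Omega$, and let $\theta$ be smooth on $[0,d)$ with $\theta(0)=0$, $\theta'>1$ and $\theta\to\infty$ at $d$. If $\rho$ is finite somewhere in this ball, then $\rho+\theta(\rho_0(\cdot-x_0))$ attains a minimum in it. Away from $x_0$ the gradient of the second term lies outside $\mathcal C$. By Holmgren's theorem the minimum is therefore attained at $x_0$. Letting $\theta$ tend to the identity, we find that $\rho(x_0)\le\rho(x)+\rho_0(x-x_0)$ in the ball.

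The complement of $\Omega$ has codimension three. Hence either $\rho\equiv\infty$, or $\rho\le C+\rho_0$ throughout $\Omega$. The second alternative contradicts $\rho\ge\kappa'|x|$ near the axes, since $\kappa'>\kappa_\infty$. So $\mu=0$, and $\Phi$ is entire. It has order at most three and is bounded outside $|\arg q|<\pi/7$. By the Phragm\'en--Lindel\"of theorem it is bounded, and hence constant. Since $\Phi(q)\to0$ as $q\to-\infty$, it vanishes. The uniqueness of the Laplace transform now gives $\psi=0$.

For the last assertions, note that $Z\le38$ gives $\nu<0.28$, and so $2\sqrt{1-\nu^2}>1.92$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} A. A. Balinsky and W. D. Evans, On the virial theorem for the relativistic operator of Brown and Ravenhall, and the absence of embedded eigenvalues, Lett. Math. Phys. 44 (1998), 233--248.
\bibitem{BC} E. Balslev and J. M. Combes, Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions, Comm. Math. Phys. 22 (1971), 280--294.
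\bibitem{BR} G. E. Brown and D. G. Ravenhall, On the interaction of two electrons, Proc. Roy. Soc. London A 208 (1951), 552--559.
\bibitem{DO} D.-A. Deckert and M. Oelker, Distinguished self-adjoint extension of the two-body Dirac operator with Coulomb interaction, Ann. Henri Poincar\'e 20 (2019); arXiv:1805.09634.
\bibitem{De} J. Derezi\'nski, Open problems about many-body Dirac operators, IAMP News Bulletin, January 2012.
\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Hardy's uncertainty principle, convexity and Schr\"odinger evolutions, J. Eur. Math. Soc. 10 (2008), 883--907.
\bibitem{EPS} W. D. Evans, P. Perry and H. Siedentop, The spectrum of relativistic one-electron atoms according to Bethe and Salpeter, Comm. Math. Phys. 178 (1996), 733--746.
\bibitem{FH} R. Froese and I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, Comm. Math. Phys. 87 (1982), 429--447.
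\bibitem{Ka} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959), 403--425.
\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981), 391--408.
\bibitem{OKY} T. \=Okaji, H. Kalf and O. Yamada, Spectral problems about many-body Dirac operators mentioned by Derezi\'nski, arXiv:1403.6900.
\bibitem{PBK} G. Pestka, M. Bylicki and J. Karwowski, Application of the complex-coordinate rotation to the relativistic Hylleraas-CI method: a case study, J. Phys. B 39 (2006), 2979--2987.
\bibitem{Su} J. Sucher, Foundations of the relativistic theory of many-electron atoms, Phys. Rev. A 22 (1980), 348--362.
\bibitem{Th} B. Thaller, The Dirac Equation, Springer, 1992.
\bibitem{Tr} F. Treves, Basic Linear Partial Differential Equations, Academic Press, 1975.
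\bibitem{We} J. Weidmann, The virial theorem and its application to the spectral theory of Schr\"odinger operators, Bull. Amer. Math. Soc. 73 (1967), 452--456.
\bibitem{Zw} M. Zworski, Semiclassical Analysis, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
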